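\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HWG}{\mathrm{HWG}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rigged configurations for Coulomb branches]
{Rigged configurations for Coulomb branches of quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


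\begin{abstract}
For an arbitrary quiver with unitary gauge groups whose monopole formula converges, we decompose that
formula into irreducible characters of the Lie algebra attached to the balanced vertices. The
multiplicities are cancellation-free sums of products of $q$-binomial coefficients. As an application we
prove the product formulas proposed by Ferlito, Hanany, Mekareeya and Zafrir for the exceptional
sequences through $E_5,\ldots,E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph with a positive integer $v_c$ at each vertex $c$. It defines a
three-dimensional gauge theory whose gauge group is a product of unitary groups $U(v_c)$. Cremonesi,
Hanany and Zaffaroni \cite{CHZ} attached to it the series
\begin{equation} \label{intro:monopole}
H_\Gamma=\sum_m q^{\Delta_\Gamma(m)}\prod_c\frac{z_c^{|m^{(c)}|}}{\prod_{i\in\Z}(q)_{n_i^{(c)}}},
\end{equation}
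called the monopole formula. Here a flux $m$ assigns to $c$ a multiset $m^{(c)}$ of $v_c$ integers,
$n_i^{(c)}$ is the multiplicity of $i$ in it, $|m^{(c)}|$ is its sum, and $\Delta_\Gamma$ is a piecewise
linear function (see \eqref{DeltaGamma}). Braverman, Finkelberg and Nakajima \cite{BFN1} constructed an
affine variety, the Coulomb branch, whose Hilbert series is $H_\Gamma$. A version of the formula for
non-simply laced graphs was introduced in \cite{CFHM}.

A vertex $a$ is called balanced if the ranks of its neighbours add up to $2v_a$. Apart from the affine
case, where one vertex has to be omitted, the balanced vertices form the Dynkin diagram $I$ of a
semisimple Lie algebra $\geh$, which is a symmetry of the Coulomb branch \cite{GW}. The $z_a$ with
$a\in I$ are coordinates on a maximal torus, so \eqref{intro:monopole} is a formula for weight
multiplicities. The multiplicities of the irreducible $\geh$-modules are recorded by the highest weight
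generating function (HWG) of Hanany and Kalveks \cite{HK}. To extract it from \eqref{intro:monopole} one
multiplies by the Weyl denominator, and positivity is lost.

Positive formulas are available in special situations. For linear quivers $H_\Gamma$ is expressed by
Hall--Littlewood polynomials \cite{CHMZ}, and one is led to Kostka polynomials and their fermionic formulas
\cite{KR,KSS}. For a framed quiver of type $ADE$ with all vertices balanced, the Coulomb branch is open
in a Schubert variety of the affine Grassmannian \cite{BFN2}. Its coordinate ring is then a limit of
duals of Demazure modules (see \cite{KWWY}), to which \cite{FL,AK,DK} apply. We know of no
cancellation-free formula for a general quiver, and closed expressions for the HWG are usually inferred
from computations in low rank. The best known examples are the exceptional sequences of Ferlito, Hanany,
Mekareeya and Zafrir \cite{FHMZ}, which are expected to describe Higgs branches of five-dimensional
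theories at infinite coupling. For instance, for the quiver
\[
1-2-\cdots-(2n+1)-\overset{\displaystyle\overset{\displaystyle n+1}{|}}{(2n+2)}-(n+2)-2
\]
one takes $\geh=D_{2n+4}$, and the proposed HWG is
\begin{equation} \label{intro:E8}
\frac1{(1-q^2)(1-q^{n/2}\mu_{2n+4})(1-q^{n/2+1}\mu_{2n+4})\prod_{s=1}^{n+1}(1-q^s\mu_{2s})},
\end{equation}
where $\mu_a$ stands for the $a$-th fundamental weight. We are not aware of a proof for general $n$.

In this paper we solve the decomposition problem for every quiver whose monopole formula converges,
simply laced or not. We attach to each flux a weight $\wt(m)$ and vacancy numbers $p_i^{(a)}$ for
$a\in I$, $i\in\Z$, and we prove (Theorem \ref{th:quiver})
\begin{equation} \label{intro:main}
H_\Gamma=\sum_{m:\ \text{all }p_i^{(a)}\ge0}q^{\Delta_\Gamma(m)}
\prod_{c\notin I}\frac{u_c^{|m^{(c)}|}}{\prod_{i}(q)_{n_i^{(c)}}}
\prod_{a\in I}\prod_{i\in\Z}\qbin{p_i^{(a)}+n_i^{(a)}}{n_i^{(a)}}\;\chi_{\wt(m)}.
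\end{equation}
Here $\chi_\la$ is an irreducible character of $\geh$, and the $u_c$ are the remaining variables. Thus the
HWG is itself a monopole formula, in which the sum is restricted and the denominators at the balanced
vertices are replaced by $q$-binomial coefficients. Special cases are a positive formula for the
multiplicities in the $k$-instanton series of \cite{CFHM}, for every simple $\geh$ and every $k$
(Corollary \ref{cor:instanton}), and the product formula \eqref{intro:E8} together with its companions
(Theorem \ref{th:exceptional}).

The idea of the proof is to read a flux as a rigged configuration whose rows are very long. We freeze the
flux outside $I$, which produces a background $f$, and translate $f$ by a large integer $k$. The result $L$
is the datum of a tensor product of Kirillov--Reshetikhin modules. We express the corresponding fermionic
formula $M_L$ of \cite{HKOTY} through a ratio $Z_L/Z_\emptyset$ of two unrestricted sums. For large $k$, a
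configuration of bounded energy consists of long rows, which form a flux, and of short rows. In $Z_L$ the
short rows contribute exactly the factor $Z_\emptyset$, while in $M_L$ they are excluded by the vacancy
numbers. Up to a power of $q$, the argument is summarized by the following diagram.
\[
\begin{CD}
Z_L/Z_\emptyset @= \sum_\la M_L(\la)\chi_\la\\
@V{k\to\infty}VV @VV{k\to\infty}V\\
\text{sum over all fluxes} @= \text{sum over admissible fluxes}
\end{CD}
\]
Two known results enter the top row. One is the graded $M=N$ identity, conjectured in \cite{HKOTY} and
proved by Di Francesco and Kedem \cite{DK} and Lin \cite{Lin}. The other is a Hall--Littlewood identity of
Warnaar \cite{W}.

Our result is an identity of series, and it concerns the symmetry that is visible from the balanced
vertices. It would be interesting to construct highest weight vectors in the Coulomb branch algebra
labelled by the terms of \eqref{intro:main}, and to treat orthogonal and symplectic gauge groups.

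\section{Fluxes and configurations}

\subsection{Lie algebras}
Let $\geh$ be a complex semisimple Lie algebra with set of Dynkin nodes $I$. We write $\alpha_a,\omega_a$
($a\in I$) for the simple roots and fundamental weights, labelled as in Bourbaki. Let $P$ be the weight
lattice, $P^+$ the set of dominant weights and $Q^+=\sum_a\Z_{\ge0}\alpha_a$. The invariant form
$(\cdot|\cdot)$ is normalized so that the long roots of each simple factor have square length $2$. We put
\[
t_a=\frac2{(\alpha_a|\alpha_a)},\qquad \alpha_a^\vee=t_a\alpha_a,\qquad \omega_a^\vee=t_a\omega_a,\qquad
C_{ab}=(\alpha_a^\vee|\alpha_b).
\]
The coroot lattice $\sum_a\Z\alpha_a^\vee$ is even, so its nonzero vectors have square length at least $2$.
We shall also use that $P^+\cap(-Q^+)=\{0\}$.

Let $W$ be the Weyl group, $s_a$ the simple reflections, and $\rho=\sum_a\omega_a$. The irreducible
character of highest weight $\la$ satisfies
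\[
R\,\chi_\la=\sum_{w\in W}\mathrm{sgn}(w)\,e^{w(\la+\rho)-\rho},\qquad R=\prod_{\alpha>0}(1-e^{-\alpha}).
\]
We write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(q)_n=(q;q)_n$. For $p\in\Z$ and $n\ge0$ we set
$\qbin{p+n}{n}=(q^{p+1};q)_n/(q)_n$.

\subsection{Vacancy numbers}
A \emph{collection} is a family $\nu=(\nu^{(a)})_{a\in I}$ of finite multisets of integers. We denote by
$\ell(\nu^{(a)})$ the number of entries of $\nu^{(a)}$, by $|\nu^{(a)}|$ their sum, and by
$n_i^{(a)}=n_i^{(a)}(\nu)$ the multiplicity of $i$. Put $b_\nu=\prod_{a,i}(q)_{n_i^{(a)}}$. The same
notation is used for a single multiset. For $k\in\Z$, the collection $\nu+k$ is obtained by adding $t_ak$
to every entry of $\nu^{(a)}$.

The weight and the vacancy numbers of a pair $(\nu,L)$ of collections are
\begin{align}
\wt(\nu,L)&=\sum_{a\in I}\bigl(|L^{(a)}|\,\omega_a-|\nu^{(a)}|\,\alpha_a\bigr),\label{wt}\\
p_i^{(a)}(\nu,L)&=\sum_{y\in L^{(a)}}\min(i,y)
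-\sum_{b\in I}(\alpha_a|\alpha_b)\sum_{y\in\nu^{(b)}}\min(t_bi,t_ay).\label{p}
\end{align}
We abbreviate
\[
B(\nu,L)=\prod_{a\in I}\prod_{i\in\Z}\qbin{p_i^{(a)}(\nu,L)+n_i^{(a)}(\nu)}{n_i^{(a)}(\nu)}.
\]

We need two kinds of pairs. A \emph{configuration} is a collection all of whose entries are positive, that
is, a family of partitions. The pair $(\nu,L)$ is \emph{positive} if $\nu$ and $L$ are configurations. It is
\emph{balanced} if
\begin{equation} \label{balance}
\sum_a\ell(L^{(a)})\,\omega_a^\vee=\sum_a\ell(\nu^{(a)})\,\alpha_a^\vee,
\end{equation}
and in that case we denote this vector by $\xi$. Condition \eqref{balance} is equivalent to
$\ell(L^{(a)})=\sum_b\ell(\nu^{(b)})C_{ba}$ for all $a$. For a balanced pair, \eqref{wt} and \eqref{p} give
\begin{equation} \label{shift}
\wt(\nu+k,L+k)=\wt(\nu,L),\qquad p^{(a)}_{i+t_ak}(\nu+k,L+k)=p_i^{(a)}(\nu,L).
\end{equation}

It is convenient to encode a pair by step functions of a real variable $h$:
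\[
F_L(h)=\sum_a\#\{y\in L^{(a)}\mid y>t_ah\}\,\omega_a^\vee,\qquad
N_\nu(h)=\sum_a\#\{y\in\nu^{(a)}\mid y>t_ah\}\,\alpha_a^\vee,
\]
and $\gamma=\gamma_{\nu,L}=F_L-N_\nu$. All integrals below are with respect to $h$. They start at $0$ for a
positive pair and at $-\infty$ for a balanced pair. If a pair is of both kinds, then $\gamma(h)=0$ for
$h<0$ and the two conventions agree. The \emph{energy} of the pair is
\[
E(\nu,L)=\frac12\int(\gamma|\gamma).
\]
For a balanced pair we have $E(\nu+k,L+k)=E(\nu,L)$.

\begin{lemma} \label{lem:integral}
We have
\[
\wt(\nu,L)=\int\gamma,\qquad p_i^{(a)}(\nu,L)=\int^{\,i/t_a}(\gamma|\alpha_a^\vee),
\]
where $i\ge1$ for a positive pair and $i\in\Z$ for a balanced pair.
\end{lemma}

\begin{proof}
Let the pair be positive. An entry $y$ at the node $b$ is counted on the interval $[0,y/t_b)$, which gives
the first formula. This interval meets $[0,i/t_a]$ in length $\min(t_bi,t_ay)/t_at_b$. Since
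$(\omega_b^\vee|\alpha_a^\vee)=t_a\delta_{ab}$ and
$(\alpha_b^\vee|\alpha_a^\vee)=t_at_b(\alpha_a|\alpha_b)$, we obtain the second. The balanced case follows
from \eqref{shift} with $k$ large.
\end{proof}

\begin{definition}
A pair is \emph{admissible} if $p_i^{(a)}\ge0$ for all $a\in I$ and all $i$ in the range of Lemma
\ref{lem:integral}.
\end{definition}

The weight of an admissible pair is dominant, since $p_i^{(a)}=(\wt|\alpha_a^\vee)$ for large $i$. For such
a pair, $B(\nu,L)$ counts by total size the riggings, that is, the families of partitions $J^{(a,i)}$
contained in the $n_i^{(a)}\times p_i^{(a)}$ rectangles.

\begin{lemma} \label{lem:bound}
Let $(\nu,L)$ be positive or balanced. Suppose that $A\ge0$ and $|y|\le t_aA$ for all $a$ and all
$y\in L^{(a)}$. If $E(\nu,L)\le D$, then $|y|\le t_a(A+D)$ for all $a$ and all $y\in\nu^{(a)}$.
\end{lemma}

\begin{proof}
If $y>t_aA$, then for $A\le h<y/t_a$ the vector $\gamma(h)=-N_\nu(h)$ is a nonzero element of the coroot
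lattice. Hence $E\ge y/t_a-A$. If $y<-t_aA$, then the pair is balanced, and the same applies to
$\gamma(h)=\xi-N_\nu(h)$ for $y/t_a\le h<-A$.
\end{proof}

The function $\gamma$ has values in the coweight lattice and jumps only in $\frac16\Z$. We may therefore fix
a positive integer $e_0$ such that all energies lie in $\frac1{e_0}\Z$. Put $\cR=\Z[P][[q^{1/e_0}]]$. By
Lemma \ref{lem:bound} and the positivity of the form, for fixed $L$ there are only finitely many $\nu$ of
either kind with bounded energy. Sums over $\nu$ weighted by $q^E$ thus converge in $\cR$.

\subsection{The monopole formula with background}
Fix $(v_a)\in\Z_{\ge0}^I$ and a collection $f$ with $\ell(f^{(a)})=\sum_bv_bC_{ba}$ for all $a$. A
\emph{flux} is a collection $m$ with $\ell(m^{(a)})=v_a$. Then $(m,f)$ is balanced, and we call $m$
admissible if this pair is. Following \cite{CHZ,CHMZ,CFHM} we set
\begin{equation} \label{Delta}
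\Delta(m,f)=\frac12\sum_a\sum_{\substack{y\in m^{(a)}\\ y'\in f^{(a)}}}|y-y'|
-\frac14\sum_{a,b}(\alpha_a|\alpha_b)\sum_{\substack{y\in m^{(a)}\\ y'\in m^{(b)}}}|t_by-t_ay'|
\end{equation}
and
\[
H_f=\sum_m\frac{q^{\Delta(m,f)}\,e^{\wt(m,f)}}{b_m}.
\]
The next lemma shows in particular that this sum converges.

\begin{lemma} \label{lem:Delta}
$\Delta(m,f)=E(m,f)+\Delta_0(f)$, where $\Delta_0(f)=\frac12\int(F_f|\xi-F_f)$.
\end{lemma}

\begin{proof}
The distance between two real numbers is the measure of the set of $h$ such that exactly one of them
exceeds $h$. Write $F=F_f$ and $N=N_m$. The two terms of \eqref{Delta} are then
\[
\frac12\int\bigl((N|\xi-F)+(\xi-N|F)\bigr)\qquad\text{and}\qquad-\frac12\int(N|\xi-N).
\]
The integrands add up to $(N|N)-2(N|F)+(\xi|F)=(\gamma|\gamma)+(F|\xi-F)$.
\end{proof}

\subsection{The fermionic formula}
Let $L$ be a configuration and $\la\in P$. Define the finite sums
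\[
\tilde M_L(\la)=\sum_{\nu}q^{E(\nu,L)}B(\nu,L),\qquad
M_L(\la)=\sum_{\nu\text{ admissible}}q^{E(\nu,L)}B(\nu,L),
\]
where $\nu$ runs over the configurations with $\wt(\nu,L)=\la$. Up to a constant depending only on $L$, the
energy equals
\[
\frac12\sum_{a,b}(\alpha_a|\alpha_b)\sum_{\substack{y\in\nu^{(a)}\\ y'\in\nu^{(b)}}}\min(t_by,t_ay')
-\sum_a\sum_{\substack{y\in\nu^{(a)}\\ y'\in L^{(a)}}}\min(y,y').
\]
So, up to a common power of $q$, $M_L$ and $\tilde M_L$ are the fermionic forms of \cite{HKOTY}, which are
called $M$ and $N$ there.

\begin{theorem}[\cite{DK,Lin}] \label{th:M=N}
$M_L(\la)=\tilde M_L(\la)$ for all $\la\in P^+$.
\end{theorem}

This is proved in \cite{DK} for simply laced simple $\geh$, and in \cite{Lin} for the other simple $\geh$.
For semisimple $\geh$ both sides are products over the simple factors.

We also need the sum over a single node. For a partition $\tau$ let $\tau'$ be its conjugate and
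$n(\tau)=\sum_i\binom{\tau'_i}2$.

\begin{lemma} \label{lem:rank one}
For every partition $\kappa$,
\[
\sum_\tau\frac{q^{\sum_i\tau'_i(\tau'_i-\kappa'_i)}\,\zeta^{|\tau|}}{b_\tau}
=\frac{g_\kappa(\zeta)}{(q\zeta;q)_\infty},
\]
where the sum is over all partitions, and $g_\kappa$ is a polynomial in $\zeta$ satisfying
$\zeta^{|\kappa|}g_\kappa(\zeta^{-1})=g_\kappa(\zeta)$.
\end{lemma}

\begin{proof}
Let $P_\tau$ be the Hall--Littlewood function with parameter $q$. Theorem 1.1 of \cite{W} states that
\[
\sum_{\kappa,\tau}q^{n(\kappa)+n(\tau)-\sum_i\kappa'_i\tau'_i}P_\kappa(x)P_\tau(y)
=\prod_i\frac1{(1-x_i)(1-y_i)}\prod_{i,j}\frac{1-x_iy_j}{1-q^{-1}x_iy_j}.
\]
Put $y_j=q^j\zeta$ for $j\ge1$. Then $P_\tau(y)=q^{n(\tau)+|\tau|}\zeta^{|\tau|}/b_\tau$ by
\cite[III.2, Example 1]{Mac}, and $2n(\tau)+|\tau|=\sum_i\tau_i'^2$. The right side becomes
\[
\frac1{(q\zeta;q)_\infty}\prod_i\frac1{(1-x_i)(1-\zeta x_i)}.
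\]
Hence the formula holds with $q^{n(\kappa)}g_\kappa(\zeta)$ equal to the coefficient of $P_\kappa(x)$ in the
last product. This is a polynomial in $\zeta$, and replacing $x$ by $x/\zeta$ gives its symmetry.
\end{proof}

\section{The decomposition}

\subsection{Definitions} \label{subsec:quiver}
By a \emph{quiver} $\Gamma$ we mean a finite connected graph, in which loops and multiple edges are allowed,
with the following data. Each vertex $c$ has a rank $v_c\ge1$ and is either a gauge vertex or a framing
vertex. Each end of each edge has a positive integer label. An edge is \emph{ordinary} if both of its labels
are $1$.

A flux of $\Gamma$ assigns to each vertex $c$ a multiset $m^{(c)}$ of $v_c$ integers, all zero if $c$ is a
framing vertex. Put
\begin{equation} \label{DeltaGamma}
\Delta_\Gamma(m)=\frac12\sum_{\text{edges}}\ \sum_{\substack{y\in m^{(c)}\\ y'\in m^{(c')}}}|\kappa y-\kappa'y'|
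-\frac12\sum_{c\text{ gauge}}\ \sum_{y,y'\in m^{(c)}}|y-y'|,
\end{equation}
where the edge has ends $c,c'$ with labels $\kappa,\kappa'$. Then $H_\Gamma$ is defined by
\eqref{intro:monopole}, the product being over the gauge vertices.

If there is no framing vertex, we assume that all edges are ordinary and remove the diagonal $U(1)$ in the
usual way. Namely, we impose $\prod_cz_c^{v_c}=1$, sum over fluxes up to a common translation, and multiply
by $1-q$. In either case we assume that the sum converges, which means that $\Delta_\Gamma$ stays below any
given bound for only finitely many terms.

\begin{definition}
A gauge vertex $a$ without loops is \emph{balanced} if $\sum\kappa v_c=2v_a$. The sum is over the edges at
$a$, with $\kappa$ the label at $a$ and $c$ the other end. A set $I$ of balanced vertices \emph{has type}
$\geh$ if the graph induced on it is the Dynkin diagram of $\geh$. This means that distinct $a,b\in I$ are
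joined by one edge if $C_{ab}\ne0$, with label $-C_{ba}$ at $a$ and $-C_{ab}$ at $b$, and by none
otherwise.
\end{definition}

\begin{remark}
Suppose that all edges are ordinary, and let $C$ be the Cartan matrix of a connected set of balanced vertices
that is not all of $\Gamma$. Its vector of ranks $v>0$ satisfies $Cv\ge0$ and $Cv\ne0$, so $C$ is of finite
type by \cite[Theorem 4.3]{Kac}. One can therefore take for $I$ the set of all balanced vertices, omitting one
of them if they exhaust $\Gamma$.
\end{remark}

Fix a set $I$ of type $\geh$. For a flux $m$ of $\Gamma$, let $m_I$ be its restriction to $I$. The rest of $m$
defines a background $f$ as follows. For each edge joining $a\in I$ to $c\notin I$, with labels $\kappa$ at
$a$ and $\kappa'$ at $c$, and for each $y'\in m^{(c)}$, we put into $f^{(a)}$ the $\kappa$ integers
\begin{equation} \label{floor}
\left\lfloor\frac{\kappa'y'+s}{\kappa}\right\rfloor\qquad(0\le s<\kappa).
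\end{equation}
Since the vertices of $I$ are balanced, so is the pair $(m_I,f)$. We call $m$ admissible if this pair is.
Finally we change variables by
\begin{equation} \label{variables}
z_a=e^{-\alpha_a}\quad(a\in I),\qquad z_c=u_c\,e^{\sum\kappa'\omega_a}\quad(c\notin I),
\end{equation}
where the sum is over the edges joining $c$ to a vertex $a\in I$. In the unframed case the constraint on the
$z_c$ becomes $\prod_{c\notin I}u_c^{v_c}=1$.

\subsection{Main statements}
The core of the matter is the case of a fixed background, which we prove in the next two subsections.

\begin{theorem} \label{th:main}
For every semisimple $\geh$ and every background $f$,
\[
H_f=\sum_{m\text{ admissible}}q^{\Delta(m,f)}\,B(m,f)\,\chi_{\wt(m,f)}.
\]
In other words, the multiplicity of $\chi_\la$ in $H_f$ is $\sum q^{\Delta(m,f)+|J|}$, summed over the
admissible fluxes $m$ of weight $\la$ and their riggings $J$.
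\end{theorem}

\begin{example}
Let $\geh=A_2$, $v=(1,2)$, $f^{(1)}=\emptyset$ and $f^{(2)}=\{0,0,0\}$. The Coulomb branch is the nilpotent
cone of $\mathfrak{sl}_3$. The only admissible flux of weight $\omega_1+\omega_2$ is $m^{(1)}=\{-1\}$,
$m^{(2)}=\{0,-1\}$. It has $\Delta=1$, $p^{(1)}_{-1}=p^{(2)}_{-1}=0$ and $p_0^{(2)}=1$. So the adjoint
representation has multiplicity $q(1+q)$, in agreement with the exponents $1,2$.
\end{example}

\begin{example}
Let $\geh=B_2$, $v=(1,1)$, $f^{(1)}=\emptyset$ and $f^{(2)}=\{0\}$. For $m=(\{y_1\},\{y_2\})$ we have
\[
p_i^{(1)}=\min(2i,y_2)-2\min(i,y_1),\qquad p_i^{(2)}=\min(i,0)+\min(i,2y_1)-2\min(i,y_2).
\]
The admissible fluxes are those with $y_2=2y_1\le0$. Hence $H_f=\sum_{j\ge0}q^j\chi_{j\theta}$, where
$\theta$ is the highest root. This is the Hilbert series of the closure of the minimal nilpotent orbit.
\end{example}

\begin{theorem} \label{th:quiver}
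Let $\Gamma$ be a quiver whose monopole formula converges, and let $I$ be a set of balanced vertices of type
$\geh$. In the variables \eqref{variables},
\[
H_\Gamma=\sum_{m\text{ admissible}}q^{\Delta_\Gamma(m)}
\prod_{\substack{c\text{ gauge}\\ c\notin I}}\frac{u_c^{|m^{(c)}|}}{b_{m^{(c)}}}\;
B(m_I,f)\,\chi_{\wt(m_I,f)}.
\]
In the unframed case the sum is taken up to translation and multiplied by $1-q$.
\end{theorem}

\begin{proof}
The integers \eqref{floor} add up to $\kappa'y'$ and differ from each other by at most $1$. So they lie
weakly on one side of any integer $y$, and
\begin{equation} \label{floor sum}
|\kappa y-\kappa'y'|=\sum_{s=0}^{\kappa-1}
\left|\,y-\left\lfloor\frac{\kappa'y'+s}{\kappa}\right\rfloor\right|.
\end{equation}
It follows that the terms of \eqref{DeltaGamma} involving $m_I$ add up to $\Delta(m_I,f)$. Moreover
$\prod_cz_c^{|m^{(c)}|}=e^{\wt(m_I,f)}\prod_{c\notin I}u_c^{|m^{(c)}|}$. Now fix the flux outside $I$. In the
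unframed case $I$ is a proper subset of the vertices, and we use this part of the flux to fix the
translation. The sum over $m_I$ is $H_f$, and we apply Theorem \ref{th:main}.
\end{proof}

In the unframed case the factor $1-q$ cancels against a factor of one of the $b_{m^{(c)}}$. So in both cases
every term is a series with nonnegative coefficients. We write $\HWG_\Gamma$ for the series obtained by
replacing $\chi_\la$ with $\mu^\la=\prod_a\mu_a^{(\la|\alpha_a^\vee)}$.

Let now $\geh$ be simple, with highest root $\theta=\sum_aa_a^\vee\alpha_a^\vee$. The $k$-instanton quiver of
\cite{CFHM} is the untwisted affine Dynkin diagram, with $v_0=k$ and $v_a=ka_a^\vee$, together with a framing
vertex of rank $1$ joined to the node $0$ by an ordinary edge. It is proposed there that its monopole
formula is the Hilbert series of the moduli space of $k$ instantons on $\mathbb{C}^2$.

\begin{cor} \label{cor:instanton}
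For the $k$-instanton quiver of any simple $\geh$,
\[
\HWG_\Gamma=\sum_{m\text{ admissible}}q^{E(m_I,f)+\frac12\sum_{y\in m^{(0)}}|y|}\;
\frac{u_0^{|m^{(0)}|}}{b_{m^{(0)}}}\,B(m_I,f)\,\mu^{\wt(m_I,f)}.
\]
\end{cor}

\begin{proof}
The edge joining $0$ and $a$ has the labels $(\theta|\alpha_a)$ at $a$ and $t_a(\theta|\alpha_a)$ at $0$. So
$f^{(a)}$ consists of $(\theta|\alpha_a)$ copies of $t_ay$ for each $y\in m^{(0)}$. Hence
$F_f(h)=j(h)\theta$, where $j(h)=\#\{y\in m^{(0)}\mid y>h\}$,and
\[
\Delta_0(f)=\int j(k-j)=\frac12\sum_{y,y'\in m^{(0)}}|y-y'|.
\]
By Lemma \ref{lem:Delta}, $\Delta_\Gamma=E+\frac12\sum_{y\in m^{(0)}}|y|$. The sum converges by Lemma
\ref{lem:bound}, and Theorem \ref{th:quiver} applies.
\end{proof}

\subsection{Unrestricted sums}
Let $\cA$ be the ring of formal sums $\sum_{\la\in P}c_\la e^\la$ with $c_\la\in\mathbb{Q}(q^{1/e_0})$, whose
support lies in a finite union of sets $\la-Q^+$. A bar denotes the automorphism of $\cA$ that inverts
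$q^{1/e_0}$ and fixes each $e^\la$. For a configuration $L$ we define
\[
Z_L=\sum_\nu\frac{q^{E(\nu,L)}e^{\wt(\nu,L)}}{b_\nu}\in\cA,\qquad
X_L=\sum_{\la\in P^+}M_L(\la)\chi_\la,
\]
where $\nu$ runs over all configurations. The second sum is finite. The goal of this subsection is the
following identity.

\begin{prop} \label{prop:ratio}
$Z_L=Z_\emptyset X_L$.
\end{prop}

We need two lemmas. Relations of this kind between fermionic forms and unrestricted sums were used by
Mozgovoy \cite{Moz} in the symmetric case, and the antisymmetry in the second lemma was predicted in
\cite{HKOTY}. Unrestricted sums over a half-line or the whole line also occur in \cite{FFJMM}. We give proofs
in the form that we need.

\begin{lemma} \label{lem:split}
$Z_L\,\ol{Z_\emptyset}=\sum_{\la\in P}\tilde M_L(\la)e^\la$.
\end{lemma}

\begin{proof}
By the $q$-binomial theorem, for any $p\in\Z$,
\[
\qbin{p+n}{n}=\sum_{n'+n''=n}\frac{q^{pn''}}{(q)_{n'}\,\ol{(q)_{n''}}}.
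\]
Apply this to every factor of $B(\nu,L)$. We obtain a sum over the decompositions $\nu=\eta\cup\sigma$ into
two configurations, with denominator $b_\eta\ol{b_\sigma}$. Put $\gamma=\gamma_{\nu,L}$, so that
$\gamma+N_\sigma=\gamma_{\eta,L}$. By Lemma \ref{lem:integral}, the exponent of $q$ in the corresponding term
of $q^{E(\nu,L)}B(\nu,L)$ is
\[
E(\nu,L)+\sum_a\sum_{y\in\sigma^{(a)}}p_y^{(a)}(\nu,L)
=\int\Bigl(\tfrac12(\gamma|\gamma)+(\gamma|N_\sigma)\Bigr)=E(\eta,L)-E(\sigma,\emptyset).
\]
Since $\wt(\nu,L)=\wt(\eta,L)+\wt(\sigma,\emptyset)$, the sum over $\eta$ and $\sigma$ factorizes as claimed.
\end{proof}

\begin{lemma} \label{lem:antisym}
$\tilde M_L(w(\la+\rho)-\rho)=\mathrm{sgn}(w)\tilde M_L(\la)$ for all $w\in W$ and $\la\in P$.
\end{lemma}

\begin{proof}
Fix $a\in I$ and put $\zeta=e^{-\alpha_a}$. Let $\cA_a$ be the set of elements of $\cA$ whose part supported
on each coset of $\Z\alpha_a$ is a finite $s_a$-invariant sum. In a product of two elements of $\cA$, only
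finitely many pairs of cosets contribute to a given coset. So $\cA_a$ is a subring, and it is stable under
the bar. We claim that
\begin{equation} \label{claim}
Z_L\in\frac1{(q\zeta;q)_\infty}\,\cA_a,\qquad\text{where}\qquad
\frac1{(q\zeta;q)_\infty}=\sum_{n\ge0}\frac{q^n\zeta^n}{(q)_n}.
\end{equation}

Let $\eta$ be a configuration with $\eta^{(a)}=\emptyset$, and put $\la=\wt(\eta,L)$. By \eqref{p},
\[
p_i^{(a)}(\eta,L)=\sum_{y\in L^{(a)}}\min(i,y)+\sum_{b\ne a}\sum_{y\in\eta^{(b)}}\min(-C_{ba}\,i,-C_{ab}\,y).
\]
As in \eqref{floor sum}, we have $\min(ci,y)=\sum_{s=0}^{c-1}\min(i,\lfloor(y+s)/c\rfloor)$ for positive
integers $c,y$. Hence there is a partition $\kappa$ such that
$p_i^{(a)}(\eta,L)=\sum_{y\in\kappa}\min(i,y)$ for all $i\ge1$. Taking $i$ large gives
$|\kappa|=(\la|\alpha_a^\vee)$.

Let $\nu$ be obtained from $\eta$ by placing a partition $\tau$ at the node $a$. Expanding the square in the
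energy and using Lemma \ref{lem:integral}, we find
\[
E(\nu,L)-E(\eta,L)=\sum_{y,y'\in\tau}\min(y,y')-\sum_{y\in\tau}p_y^{(a)}(\eta,L)
=\sum_i\tau'_i(\tau'_i-\kappa'_i).
\]
By Lemma \ref{lem:rank one}, the total contribution of these $\nu$ to $Z_L$ is
\[
\frac{q^{E(\eta,L)}}{b_\eta}\cdot\frac{e^\la g_\kappa(\zeta)}{(q\zeta;q)_\infty}.
\]
Since $s_a(e^\la)=e^\la\zeta^{|\kappa|}$, the element $e^\la g_\kappa(\zeta)$ is $s_a$-invariant. Each coset of
$\Z\alpha_a$ contains the weights of only finitely many $\eta$, so \eqref{claim} follows.

By Euler's identities, the bar of $1/(q\zeta;q)_\infty$ is
$\sum_n(-1)^nq^{\binom n2}\zeta^n/(q)_n=(\zeta;q)_\infty$. Using \eqref{claim} for $L$ and for $\emptyset$, we
get $Z_L\ol{Z_\emptyset}\in(1-\zeta)\cA_a$. The element $e^\rho(1-\zeta)$ changes sign under $s_a$. Together
with Lemma \ref{lem:split}, this proves the assertion for $w=s_a$, and hence for all $w$.
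\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
By Lemmas \ref{lem:split} and \ref{lem:antisym} and the Weyl character formula,
\[
Z_L\ol{Z_\emptyset}=R\sum_{\la\in P^+}\tilde M_L(\la)\chi_\la.
\]
By Theorem \ref{th:M=N} this equals $RX_L$. For $L=\emptyset$ only the empty configuration has dominant weight,
so $Z_\emptyset\ol{Z_\emptyset}=R$. Thus $Z_L\ol{Z_\emptyset}=Z_\emptyset X_L\ol{Z_\emptyset}$. The series
$\ol{Z_\emptyset}$ is supported on $-Q^+$ and has constant term $1$, so it is invertible and can be cancelled.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Choose an integer $A\ge0$ such that $|y|\le t_aA$ for all $a$ and all $y\in f^{(a)}$. In this subsection $D$
is a nonnegative integer, and
\[
k\ge A+2D+2,\qquad L=f+k.
\]
Then $L$ is a configuration. The following lemma describes the configurations of energy at most $D$ in a way
that does not depend on $k$.

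\begin{lemma} \label{lem:stability}
The map $(m,\sigma)\mapsto\nu=(m+k)\cup\sigma$ is a bijection from the set of pairs of a flux $m$ and a
configuration $\sigma$ with $E(m,f)+E(\sigma,\emptyset)\le D$ to the set of configurations $\nu$ with
$E(\nu,L)\le D$. It has the following properties.
\begin{itemize}
\item[(1)] $E(\nu,L)=E(m,f)+E(\sigma,\emptyset)$, $\ \wt(\nu,L)=\wt(m,f)+\wt(\sigma,\emptyset)$ and
$b_\nu=b_mb_\sigma$.
\item[(2)] $(\nu,L)$ is admissible if and only if $\sigma=\emptyset$ and $m$ is admissible. In this case
$B(\nu,L)=B(m,f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a pair $(m,\sigma)$ in the first set. By Lemma \ref{lem:bound}, the entries of $m+k$ and of $L$ at the
node $a$ are at least $t_a(k-A-D)\ge t_a(D+2)$, and those of $\sigma$ are at most $t_aD$. So $\nu$ is a
configuration, it determines $(m,\sigma)$, and $b_\nu=b_mb_\sigma$. For $h\ge0$ we have
\begin{equation} \label{gamma sum}
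\gamma_{\nu,L}(h)=\gamma_{m+k,L}(h)+\gamma_{\sigma,\emptyset}(h).
\end{equation}
The first summand vanishes for $h<D+2$, and the second for $h\ge D$. This gives (1).

Next we prove surjectivity. Let $E(\nu,L)\le D$. For $0\le h<k-A$ we have $F_L(h)=\xi$, so
$\gamma_{\nu,L}(h)$ lies in the coroot lattice. Since $k-A>D$, there is an $h_0$ in this interval with
$\gamma_{\nu,L}(h_0)=0$. This means that, for each $a$, exactly $v_a$ entries of $\nu^{(a)}$ exceed $t_ah_0$.
Define the flux $m$ so that these are the entries of $m+k$, and let $\sigma$ consist of the others. In
\eqref{gamma sum} the first summand now vanishes for $h\le h_0$, and the second for $h\ge h_0$. So the
energies add up, and $(m,\sigma)$ belongs to the first set.

For (2), integrate \eqref{gamma sum} over $[0,D+1]$. By Lemma \ref{lem:integral},
\[
p^{(a)}_{t_a(D+1)}(\nu,L)=(\wt(\sigma,\emptyset)|\alpha_a^\vee)\qquad(a\in I).
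\]
If $(\nu,L)$ is admissible, then $\wt(\sigma,\emptyset)\in P^+\cap(-Q^+)=\{0\}$, so $\sigma=\emptyset$. When
$\sigma=\emptyset$, the vacancy numbers of $(\nu,L)$ are the $p_i^{(a)}(m,f)$ with $i>-t_ak$, by
\eqref{shift}. The remaining vacancy numbers of $(m,f)$ are zero, because $\gamma_{m,f}(h)=0$ for $h\le-k$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In the ring $\cR$, put
\[
H=\sum_m\frac{q^{E(m,f)}e^{\wt(m,f)}}{b_m},\qquad
X=\sum_{m\text{ admissible}}q^{E(m,f)}B(m,f)\chi_{\wt(m,f)}.
\]
By Lemma \ref{lem:Delta} we have to show $H=X$. Expanding coefficients in powers of $q$, we may regard $Z_L$
and $Z_\emptyset$ as elements of $\cR$. Proposition \ref{prop:ratio} remains valid there, because $X_L$ is a
finite sum. Modulo powers of $q$ with exponent larger than $D$, Lemma \ref{lem:stability} gives
$Z_L\equiv HZ_\emptyset$ and $X_L\equiv X$. Therefore $HZ_\emptyset\equiv XZ_\emptyset$. As $D$ is arbitrary,
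this is an equality. Nonempty configurations $\sigma$ have $E(\sigma,\emptyset)>0$, so $Z_\emptyset$ is
invertible in $\cR$. Hence $H=X$.
\end{proof}

\section{Exceptional sequences}
In this section all Lie algebras are simply laced and all edges are ordinary. In particular $t_a=1$.

\subsection{Two minuscule flavours}
Let $\geh$ be simple, let $\omega$ be a minuscule fundamental weight, and let $\omega^*$ be the highest weight
of the dual module. Define the ranks $v_a$ by
\[
\xi=\omega+\omega^*=\sum_av_a\alpha_a,
\]
and denote the Dynkin diagram with these ranks by $\Gamma(\geh,\omega)$. The dominant weights in $\xi-Q^+$ form
a chain $0=\beta_0<\beta_1<\cdots<\beta_r=\xi$, which is listed in Table \ref{tab:minuscule} up to diagram
automorphisms.

\begin{table}[ht]
\caption{}\label{tab:minuscule}
\begin{center}
\begin{tabular}{c|c|c|l}
$\geh$ & $\omega$ & $r$ & $\beta_s$ for $0<s<r$\\ \hline
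$A_{n-1}$ & $\omega_r$ \ $(2r\le n)$ & $r$ & $\omega_s+\omega_{n-s}$\\
$D_n$ & $\omega_1$ & $2$ & $\omega_2$\\
$D_n$ & $\omega_n$ & $\lfloor n/2\rfloor$ & $\omega_{2s}$\\
$E_6$ & $\omega_1$ & $2$ & $\omega_2$\\
$E_7$ & $\omega_7$ & $3$ & $\omega_1,\ \omega_6$
\end{tabular}
\end{center}
\end{table}

In every case one reads off
\begin{equation} \label{beta}
(\beta_s|\beta_{s'})=2\min(s,s')\qquad(0\le s,s'\le r).
\end{equation}
Since $(\omega|\xi)=(\omega^*|\xi)$, it follows that $(\omega|\xi)=r$.

\begin{prop} \label{prop:two}
Let $d\ge0$. Let $f$ have the entry $d$ at the node of $\omega$ and the entry $0$ at the node of $\omega^*$,
and no other entries. Then
\[
H_f=q^{rd/2}\sum_{j_1,\ldots,j_r\ge0}q^{j_1+2j_2+\cdots+rj_r}\,\chi_{d\omega+j_1\beta_1+\cdots+j_r\beta_r}.
\]
\end{prop}

\begin{proof}
We determine the admissible fluxes one column at a time, as in Kleber's algorithm \cite{Kl}. Let $F_i$, $N_i$
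and $\gamma_i$ be the values of $F_f$, $N_m$ and $\gamma_{m,f}$ on $[i-1,i)$, and put
$\La_i=\sum_{j\le i}\gamma_j$. The vectors $N_i$ and $N_i-N_{i+1}$ lie in $Q^+$. We have $F_i=\xi$ for $i\le0$,
$F_i=\omega$ for $1\le i\le d$, and $F_i=0$ for $i>d$. By Lemma \ref{lem:integral}, $m$ is admissible if and
only if all $\La_i$ are dominant.

Let $m$ be admissible. We first observe that
\begin{equation} \label{step}
(\La_{i-1}|N_i)=0\quad\Longrightarrow\quad\gamma_i\in P^+.
\end{equation}
Indeed, if $\alpha_a$ occurs in $N_i$, the hypothesis gives $(\La_{i-1}|\alpha_a)=0$, whence
$(\gamma_i|\alpha_a)=(\La_i|\alpha_a)\ge0$. If it does not occur, then $(N_i|\alpha_a)\le0$, and
$(\gamma_i|\alpha_a)\ge(F_i|\alpha_a)\ge0$.

We show by induction that $(\La_{i-1}|N_i)=0$ for all $i\le1$. This is clear for $i\ll0$. Suppose it holds up
to some $i\le0$. By \eqref{step}, for $j\le i$ we have $\gamma_j=\xi-N_j=\beta_{s_j}$, where $s_j$ is weakly
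increasing in $j$. By \eqref{beta}, $(\gamma_j|N_i)=(\beta_{s_j}|\beta_r-\beta_{s_i})=0$ for all such $j$.
Thus
\begin{equation} \label{orth}
(\La_i|N_i)=0.
\end{equation}
Since $\La_i$ is dominant and $0\le N_{i+1}\le N_i$, we also get $(\La_i|N_{i+1})=0$. This completes the
induction.

In particular $F_1-N_1$ is dominant. As $F_1$ is minuscule or zero, $N_1=0$. So $m$ is given by
\[
N_i=\xi-\beta_{s_i}\quad(i\le0),\qquad N_i=0\quad(i\ge1),
\]
for a weakly increasing sequence $(s_i)_{i\le0}$ in $\{0,\ldots,r\}$ that vanishes for $i\ll0$. Conversely,
each such sequence defines a flux, and this flux is admissible because all $\gamma_i$ are dominant.

The sequence is determined by the numbers $j_s=\#\{i\le0\mid s_i=s\}$ for $1\le s\le r$. If $n_i^{(a)}>0$,
then $\alpha_a$ occurs in $N_i$, so $i\le0$ and $p_i^{(a)}=0$ by \eqref{orth}. Hence $B(m,f)=1$. Finally,
Lemmas \ref{lem:integral} and \ref{lem:Delta} give $\wt(m,f)=d\omega+\sum_sj_s\beta_s$ and
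\[
\Delta(m,f)=\sum_ssj_s+\frac d2(\omega|\omega)+\frac d2(\omega|\omega^*)=\sum_ssj_s+\frac{rd}2.
\]
The assertion follows from Theorem \ref{th:main}.
\end{proof}

\begin{remark}
The right side of Proposition \ref{prop:two} is the multiplicity-free decomposition of the sections of a line
bundle on the cotangent bundle of a compact Hermitian symmetric space, which goes back to Hua and Schmid
\cite{Schm}. This is the answer that the description of Coulomb branches in \cite{BFN2} leads one to expect.
\end{remark}

\subsection{Product formulas}
Put $G_{\geh,\omega}=\prod_{s=1}^r(1-q^s\mu^{\beta_s})^{-1}$. We consider two kinds of quivers without
framing.

\begin{theorem} \label{th:exceptional}
\begin{itemize}
\item[(1)] For $1\le j\le l$, let $(\geh_j,\varpi_j)$ be a pair from Table \ref{tab:minuscule} with
$\varpi_j=\varpi_j^*$, and let $r_j$ be its value of $r$. Suppose that $S=\sum_jr_j\ge3$. Let $\Gamma$ be
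obtained by joining the node of $\varpi_j$ in each $\Gamma(\geh_j,\varpi_j)$ to a single new vertex of rank
$2$, whose variable $u$ we set to $1$. With respect to $\geh=\bigoplus_j\geh_j$,
\[
\HWG_\Gamma=\frac{1+qx}{(1-q^2)(1-x)}\prod_{j=1}^lG_{\geh_j,\varpi_j},\qquad
x=q^{S/2-1}\mu^{\varpi_1+\cdots+\varpi_l}.
\]
\item[(2)] Let $\Gamma$ be obtained from $\Gamma(\geh,\omega)$ by adding two vertices of rank $1$, with
variables $u$ and $u^{-1}$, joined to the nodes of $\omega$ and $\omega^*$ respectively. With respect to
$\geh$,
\[
\HWG_\Gamma=\frac1{(1-q)(1-uq^{r/2}\mu^\omega)(1-u^{-1}q^{r/2}\mu^{\omega^*})
\prod_{s=1}^{r-1}(1-q^s\mu^{\beta_s})}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{th:quiver}, we first fix the flux at the new vertices.

(1) Up to translation this flux is $\{d,0\}$ with $d\ge0$. The series $H_f$ is a product over the $\geh_j$. By
Proposition \ref{prop:two}, it contributes $(qx)^d\prod_jG_{\geh_j,\varpi_j}$ to the HWG. The new vertex,
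together with the overall factor $1-q$, contributes $1/(1-q^2)$ if $d=0$ and $q^{-d}/(1-q)$ if $d>0$. The sum
over $d$ converges since $S\ge3$, and
\[
\frac1{1-q^2}+\frac{x}{(1-q)(1-x)}=\frac{1+qx}{(1-q^2)(1-x)}.
\]

(2) Let $d\in\Z$ be the flux at the first new vertex minus that at the second. Put $x_+=uq^{r/2}\mu^\omega$ and
$x_-=u^{-1}q^{r/2}\mu^{\omega^*}$. Apply Proposition \ref{prop:two}, exchanging $\omega$ and $\omega^*$ when
$d<0$. We obtain
\[
\HWG_\Gamma=\frac{G_{\geh,\omega}}{1-q}\Bigl(\sum_{d\ge0}x_+^d+\sum_{d<0}x_-^{-d}\Bigr)
=\frac{(1-x_+x_-)\,G_{\geh,\omega}}{(1-q)(1-x_+)(1-x_-)}.
\]
Since $x_+x_-=q^r\mu^{\beta_r}$, the factor $1-x_+x_-$ cancels the last factor of $G_{\geh,\omega}$.
\end{proof}

The exceptional sequences through $E_5,\ldots,E_8$ are the cases listed in Table \ref{tab:sequences}, where
$n\ge2$. For $n=2$ each quiver is the affine Dynkin diagram of the algebra in the first column, with the Kac
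labels as ranks. The variable $t$ of \cite{FHMZ} is our $q^{1/2}$.

\begin{table}[ht]
\caption{}\label{tab:sequences}
\begin{center}
\begin{tabular}{c|c|l}
sequence & part of Theorem \ref{th:exceptional} & pairs from Table \ref{tab:minuscule}\\ \hline
$E_8$ & (1) & $(D_{2n+4},\omega_{2n+4})$\\
$E_7$ & (1) & $(A_{2n+3},\omega_{n+2})$\\
$E_7$ & (1) & $(D_{2n+2},\omega_{2n+2}),\ (A_1,\omega_1)$\\
$E_6$ & (1) & $(A_{2n+1},\omega_{n+1}),\ (A_1,\omega_1)$\\
$E_6$ & (2) & $(D_{2n+1},\omega_{2n+1})$\\
$E_5=D_5$ & (1) & $(A_{2n-1},\omega_n),\ (A_1,\omega_1),\ (A_1,\omega_1)$
\end{tabular}
\end{center}
\end{table}

\begin{remark}
When $l=1$ in part (1), we have $q^r\mu^{\beta_r}=(qx)^2$, so the formula simplifies to
\[
\HWG_\Gamma=\frac1{(1-q^2)(1-x)(1-qx)\prod_{s=1}^{r-1}(1-q^s\mu^{\beta_s})}.
\]
For the first row of Table \ref{tab:sequences}, $r=n+2$ and $x=q^{n/2}\mu_{2n+4}$. This proves
\eqref{intro:E8}.
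\end{remark}

\end{document}
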